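\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\RG}{R\Gamma}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{$\hfill\Box$\vspace{.15in}}

\begin{document}

\title{Betti numbers of spaces of flat connections in large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

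\begin{abstract}
We study the ordinary cohomology of $\Hom(\pi_1M,G)$ for a closed surface $M$ of large genus. The natural map to $\Map_*(M,BG)$ is a homology isomorphism only in low degrees. We show that it is an approximate isomorphism almost up to the middle dimension, and that an approximate Poincar\'e duality governs the degrees above the middle. For $M$ orientable, and $G$ compact and connected with torsion-free fundamental group, rank $r$ and semisimple rank $s$, the total Betti number has exact order $4^{rg}g^{s/2}$. For the non-orientable surface with $h$ crosscaps and $G=U(n)$, $n\geq2$, the exact order is $2^{nh}h^{(\lfloor n/2\rfloor-1)/2}$ rationally and $2^{nh}h^{\lfloor n/2\rfloor/2}$ modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^g$ be a closed orientable surface of genus $g$, and let $G$ be a compact connected Lie group with torsion-free fundamental group. The flat $G$--connections on $M^g$, modulo the based gauge group $\G_0$, form the space $Y=\Hom(\pi_1M^g,G)$. Atiyah and Bott~\cite{AB} computed its $G$--equivariant cohomology by showing that the Yang--Mills stratification is equivariantly perfect. Perfection fails for the based gauge group, and much less is known about the ordinary cohomology of $Y$. In low degrees it agrees with that of $B\G_0\subset\Map_*(M^g,BG)$. For $G=U(n)$, Ramras~\cite{Ramras} found the exact connectivity of the space of central Yang--Mills connections, and hence the range of this agreement. The range is about $2g(n-1)$, while $Y$ has dimension about $2gn^2$.

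In this paper we estimate the Betti numbers in all degrees as $g\to\infty$. Let $m=g\dim G$ and $d=2m-\dim[G,G]$. We prove (Theorem~\ref{or-each}) that for every $i\leq m$,
$$b_i(Y)\ \text{ and }\ b_{d-i}(Y)\ \text{ are both equal to }\ b_i(B\G_0)\Big(1+O\big(e^{-\kappa(m-i)^2/g}\big)\Big),$$
where $\kappa>0$ depends only on $G$. This determines every Betti number asymptotically, outside a window of width of order $\sqrt g$ about the middle dimension. The same holds for central Yang--Mills connections on non-trivial bundles. We deduce (Theorem~\ref{or-total}) that the total Betti number satisfies
$$b\big(\Hom(\pi_1M^g,G)\big)\asymp 4^{rg}\,g^{s/2},$$
where $r$ is the rank of $G$ and $s$ its semisimple rank. Here $\asymp$ means that the ratio is bounded above and below by positive constants. We also show that all fibers of the product-of-commutators map have asymptotically the same total Betti number. For unitary groups these results hold over every field.

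For the connected sum $\Sigma_h$ of $h$ projective planes, we use Ho and Liu's non-orientable Yang--Mills theory~\cite{HL}. There is a similar estimate in each degree (Theorem~\ref{non-each}), but the middle window behaves differently. For $n\geq2$ we prove (Theorem~\ref{non-total}) that
\begin{align*}
b\big(\Hom(\pi_1\Sigma_h,U(n));\Q\big)&\asymp 2^{nh}\,h^{(\lfloor n/2\rfloor-1)/2},\\
b\big(\Hom(\pi_1\Sigma_h,U(n));\Z/2\big)&\asymp 2^{nh}\,h^{\lfloor n/2\rfloor/2}.
\end{align*}
So $2$--torsion accounts for almost all of the mod $2$ homology. The rational exponent has a geometric source. To leading order, the failure of Poincar\'e duality for this singular space is measured by the space of flat $U(\lfloor n/2\rfloor)$--connections on the orientable double cover.

The closest earlier results are exact calculations in low rank or low genus. Newstead~\cite{Newstead} treated the twisted $SU(2)$ space, whose total rational Betti number is $g\binom{2g}{g}$. Cappell, Lee and Miller~\cite{CLM} treated $\Hom(\pi_1M^g,SU(2))$, and Baird~\cite{Baird-comm} treated genus one. For non-orientable surfaces, Baird~\cite{Baird-SU2,Baird-anti,Baird-GKM} computed the rational cohomology for $SU(2)$ and $SU(3)$, and conjectured that $\Hom(\pi_1\Sigma_h,U(n))$ is always equivariantly formal. That would make its total rational Betti number $2^{nh}$, so our estimate measures how far the conjecture is from holding when $n\geq4$. Asymptotics of Betti numbers for other families of moduli spaces are studied in~\cite{HRV}. We do not obtain exact Betti numbers in the middle window, nor the leading constants in the estimates above.

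The Yang--Mills stratification controls the degrees below the middle. As in Newstead's work, the remaining degrees are reached by duality. Our spaces are singular, and we measure the failure of duality with the Fourier--Sato transform of Kashiwara and Schapira~\cite{KS}. The Morse inequalities overestimate the rational Betti numbers in the non-orientable case. To remove the excess we use the corepresentability of microstalks, due to Nadler~\cite{Nadler} and Ganatra--Pardon--Shende~\cite{GPS}. It applies because the direct image of the constant sheaf under the surface relator has singular support in a Lagrangian that does not depend on the genus.

Section~\ref{strat} extracts the estimates we need from the stratification, and Section~\ref{micro} contains the microlocal analysis. The main theorems are proved in Sections~\ref{or} and~\ref{non}.

\section{The Yang--Mills stratification}\label{strat}

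We treat two cases in parallel. In each there is a \emph{relator map} $w\colon G^N\to K$, a central element $z\in K$, an integer $\nu$, and a coefficient field.

In the \emph{orientable case}, $G$ is as in the introduction, $K=[G,G]$, $N=2g$, $w=\prod_j[A_j,B_j]$ and $\nu=s$. The element $z$ lies in $K$ and in the identity component of the center of $G$. The field has characteristic zero, unless $G$ is a product of unitary groups, in which case it is arbitrary. These hypotheses pass to Levi subgroups, that is, to centralizers of tori. We write $Y_g(G,z)=w^{-1}(z)$. This is the space of central Yang--Mills connections on a $G$--bundle, modulo $\G_0$.

In the \emph{non-orientable case}, $G=K=U(n)$, $r=n$, $N=h$, $w=a_1^2\cdots a_h^2$, $z=1$ and $\nu=\lfloor n/2\rfloor$. The field is $\Z/2$ unless we say otherwise. We write $X_h(n)=w^{-1}(1)=\Hom(\pi_1\Sigma_h,U(n))$.

In both cases let $Y=w^{-1}(z)$, let $\hY$ be the homotopy fiber of $w$ over $z$, and put
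$$m=\tfrac12N\dim G,\qquad d=N\dim G-\dim K.$$
Thus $\hY\simeq B\G_0$ in the orientable case, and $\hY\simeq\Map_*(\Sigma_h,BU(n))$ in the non-orientable case.

Throughout, $N$ is large, and the constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $N$ or on the degree. We write $P(\cdot)$ for Poincar\'e series. For series $A$ and $B$ depending on $N$, the notation $A\prec B$ means that $A\leq qB$ coefficientwise, for a Laurent polynomial $q$ with non-negative coefficients that does not depend on $N$. By a \emph{sign system} we mean a rank one local system with monodromy $\pm1$. By universal coefficients, Betti numbers with values in a rational sign system are at most the mod $2$ Betti numbers.

A Levi subgroup $L$ has Poincar\'e polynomial $P_L=\prod_{j=1}^r(1+t^{2m_j+1})$, where the $m_j\geq0$ are its exponents. Define
\begin{equation}\label{QR}
Q_L=t^{N\dim(G/L)/2}P_L^N,\qquad Q=\sum_{L}\frac{Q_L}{(1-t)^\nu},\qquad R=\sum_{L\neq G}\frac{Q_L}{(1-t)^\nu},
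\end{equation}
where $L$ runs over the standard Levi subgroups.

We use the following results of Atiyah--Bott~\cite[Sections 2, 6, 10]{AB} and Ho--Liu~\cite[Sections 5, 7]{HL}. The analytic foundations are in \cite{Dask,Rade}, and the ordering of the strata and the Thom isomorphisms are discussed in~\cite{Ramras}.

\begin{theorem}\label{strata}
The space of connections modulo $\G_0$ is a model for $\hY$. It has a stratification whose open stratum is homotopy equivalent to $Y$, and
$$P(\hY,Y)\leq\sum t^{\operatorname{codim}\mathcal C}P(\mathcal C),$$
summed over the remaining strata $\mathcal C$.

\textup{(a)} In the orientable case these strata are indexed by a set of non-central dominant coweights $\xi$, lying in a fixed lattice and having a fixed central part. If $L$ is the centralizer of $\xi$, the stratum has the homotopy type of $G\times_LY_g(L,z_\xi)$, where $z_\xi$ takes finitely many values. Its real codimension is $(g-1)\dim(G/L)+2\sum_{\alpha>0}\alpha(\xi)$. Moreover
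\begin{equation}\label{BG}
P(\hY)=P_G^{2g}\prod_{m_j>0}(1-t^{2m_j})^{-1},
\end{equation}
where the $m_j$ are the exponents of $G$.

\textup{(b)} In the non-orientable case they are indexed by decompositions $n=n_0+2p_1+\dots+2p_l$ with $l\geq1$, together with integers $k_j$ such that $k_1/p_1>\dots>k_l/p_l>0$. Put $L=U(n_0)\times\prod U(p_j)^2$ and $H=U(n_0)\times\prod U(p_j)$. The stratum has the homotopy type of a union of components of
$$G\times_H\Big(X_h(n_0)\times\prod_jY_{h-1}\big(U(p_j),e^{2\pi ik_j/p_j}\big)\Big).$$
Its codimension is $\frac12(h-1)\dim(G/L)$ plus a linear function of the $k_j$ that is independent of $h$ and at least $\sum k_j$.
\end{theorem}

\begin{lemma}\label{square}
The homotopy fiber $F$ of the squaring map of $U(n)$ has two components, each rationally acyclic. We have $P(F;\Z/2)\prec(1-t)^{-\lfloor n/2\rfloor}$, and for $n=2$ this series equals $2(1+t^3)/(1-t^2)$.
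\end{lemma}

\pf Squaring multiplies homotopy groups by $2$, which gives the first claim. Each component of $F$ is equivalent to the homotopy fiber of squaring on $SU(n)$. This is the homotopy quotient of $\Omega SU(n)$ by itself, acting through the squaring map.

By Bott~\cite{Bott}, $A=H_*(\Omega SU(n);\Z/2)$ is polynomial on classes $y_1,\dots,y_{n-1}$, where $y_k$ has degree $2k$ and coproduct $\sum y_i\otimes y_{k-i}$, with $y_0=1$. So squaring sends $y_k$ to $y_{k/2}^2$ for $k$ even and to $0$ for $k$ odd. The $E^2$--term $\mathrm{Tor}^A(\Z/2,A)$ of the bar spectral sequence is therefore
$$A/(y_i^2:2i\leq n-1)\ \otimes\ \Lambda(e_k:k\text{ odd},\ k\leq n-1),$$
with $e_k$ of total degree $2k+1$. The first factor has Krull dimension $\lfloor n/2\rfloor$. For $n=2$ there are only two columns, so the spectral sequence collapses. \fin

\begin{proposition}\label{morse}
In both cases, $P(Y)\prec Q$ and $P(\hY,Y)\prec R$.
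\end{proposition}

\pf First, $P(\hY)\prec Q_G/(1-t)^\nu$. In the orientable case this follows from (\ref{BG}). In the non-orientable case, forgetting $a_h$ gives a fibration $F\to\hY\to U(n)^{h-1}$. Filtering by the standard cells of $U(n)^{h-1}$ gives $P(\hY)\leq P_G^{h-1}P(F)$, and Lemma~\ref{square} applies.

It therefore suffices to prove the second inequality, assuming the first for smaller groups. Each stratum in Theorem~\ref{strata} is a bundle with connected structure group over a fixed homogeneous space. So its Poincar\'e series is $\prec$ that of its fiber.

In the orientable case, the coweights with centralizer $L$ are lattice points in a pointed cone of dimension $s-s_L$, where $s_L$ is the semisimple rank of $L$. Summing over them contributes $t^{g\dim(G/L)}(1-t)^{-(s-s_L)}$, up to $\prec$. Multiplying by the inductive bound for $Y_g(L,z_\xi)$ gives a series $\prec R$.

In the non-orientable case, summing over the $k_j$ contributes $t^{h\dim(G/L)/2}(1-t)^{-l}$. We multiply this by the bounds for $X_h(n_0)$ and for the orientable factors. The resulting power of $(1-t)^{-1}$ is $l+\lfloor n_0/2\rfloor+\sum(p_j-1)=\nu$, so the product is again $\prec R$. \fin

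The series $R$ has no terms of degree less than $N$. In particular, for large $N$ the spaces $Y$ and $\hY$ have the same $H^0$ and $H^1$. So $Y_g(G,z)$ is connected, and for $n\geq1$ the space $X_h(n)$ has two components, distinguished by $\det(a_1\cdots a_h)$.

\section{The singularities of the relator map}\label{micro}

Fix an invariant inner product, and identify $T^*K$ with $K\times\fk$ by right translation. Let $\epsilon=1$ in the orientable case and $\epsilon=-1$ in the non-orientable case. For $0\neq\zeta\in\fk$, with centralizer $L\subset G$, put
$$C_\zeta=\{a\in G^N:\Ad(a_i)\zeta=\epsilon\zeta\text{ for all }i\}.$$
When $C_\zeta$ is non-empty, $w$ maps it into a closed subgroup $D_\zeta\subset L$, which we now describe.

In the orientable case, $C_\zeta=L^N$ and $D_\zeta=[L,L]$. In the non-orientable case, the spectrum of $\zeta$ must be symmetric about $0$. Let $n_0$ be the dimension of its kernel, and let $p_1,\dots,p_l$ be the multiplicities of the pairs of non-zero eigenvalues. Then $L=U(n_0)\times\prod U(p_j)^2$ and $C_\zeta=(L\sigma)^h$, where $\sigma$ is an involution that exchanges opposite eigenspaces and fixes the kernel pointwise. The subgroup $D_\zeta$ is defined by equating the determinants of the two components in each $U(p_j)^2$.

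In both cases, let $\fa_\zeta$ be the orthogonal complement of the Lie algebra of $D_\zeta$ in $\fl\cap\fk$. It is central in $\fl$ and contains $\zeta$. Let $\Lambda\subset T^*K$ be the closure of the union of the zero section and
$$\{(c,\zeta):\zeta\neq0,\ C_\zeta\neq\emptyset,\ c\in D_\zeta\}.$$
The displayed set is a finite union of manifolds, each the $G$--orbit of an open subset of some $D_\zeta\times\fa_\zeta$. They have dimension $\dim K$, and the tautological $1$--form vanishes on them. So $\Lambda$ is a conic semialgebraic Lagrangian, and it does not depend on $N$.

\begin{lemma}\label{critical}
We have $dw_a^*\zeta=0$ if and only if $a\in C_\zeta$. A first order variation $(\eta,\dot\zeta)$ of $(a,\zeta)$ preserves this equation if and only if it is the sum of an infinitesimal conjugation by an element of $\fl^\perp$ and a pair $(\eta',\delta)$, where $\eta'$ is tangent to $C_\zeta$ and $\delta\in\fl\cap\fk$ satisfies $\Ad(a_i)\delta=\epsilon\delta$ for all $i$. At a regular point of $w\colon C_\zeta\to D_\zeta$, the condition on $\delta$ says that $\delta\in\fa_\zeta$.
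\end{lemma}

\pf Let the free group act on $\fk$ by $\rho(a_i)=\epsilon\Ad(a_i)$, and consider the cocycle $u(x)=\rho(x)\zeta-\zeta$. The right logarithmic derivatives of $a^2$ and of $[A,B]$ are
$$(1+\Ad\,a)\eta\qquad\text{and}\qquad\big(1-\Ad(ABA^{-1})\big)\alpha+\big(1-\Ad([A,B]A^{-1})\big)\Ad(A)\beta.$$
Note that $ABA^{-1}$ and $[A,B]A^{-1}$ form a free basis of $\langle A,B\rangle$. Hence, up to invertible operators, the components of $dw_a^*\zeta$ are the values of $u$ on a free basis. These are related to the values $u(a_i)$ by an invertible linear map depending smoothly on $a$. This proves the first claim.

It also shows that the linearized equation is $[\eta_i,\zeta]+\rho(a_i)\dot\zeta-\dot\zeta=0$. After subtracting an infinitesimal conjugation we may assume $\dot\zeta\in\fl$. The first term then lies in $\fl^\perp$ and the rest in $\fl$, so both vanish. Finally, the same formulas show that the solutions $\delta$ form the annihilator in $\fl\cap\fk$ of the image of $d(w|_{C_\zeta})$. \fin

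In the non-orientable case, the fibers of $w|_{C_\zeta}$ come from the orientable double cover.

\begin{lemma}\label{swap}
In the non-orientable case, each fiber of $w\colon C_\zeta\to D_\zeta$ is the product of a fiber of the relator map of $U(n_0)$ and one space
$$\Big\{(A,B,e)\in U(p_j)^{2(h-1)}\times U(p_j):\ \prod[A_i,B_i]=ec'e^{-1}c^{-1}\Big\}$$
for each $j$, where $(c,c')$ is the component of the base point in $U(p_j)^2$. In particular,
\begin{equation}\label{Yzeta}
C_\zeta\cap Y\cong X_h(n_0)\times\prod_j\big(Y_{h-1}(U(p_j),1)\times U(p_j)\big).
\end{equation}
\end{lemma}

\pf On a block $U(p)^2\sigma$ the relator map is $(\alpha_i,\beta_i)\mapsto(c,c')=(\prod\alpha_i\beta_i,\prod\beta_i\alpha_i)$. We claim that there are coordinates $(c,e,A,B)$ in which $c'=e^{-1}\prod[A_i,B_i]\,c\,e$. For $h=1$, take $e=\alpha_1$. Adding a pair $(\alpha,\beta)$ replaces $c$ by $c\alpha\beta$. The formula persists with the new pair $A=ce\alpha^{-1}c^{-1}$, $B=c\alpha\beta c^{-1}$, and this change of coordinates is invertible. \fin

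Let $\Sh_\Lambda$ be the derived category of sheaves on $K$ with singular support in $\Lambda$. Its objects are locally constant along a fixed triangulation. By Lemma~\ref{critical} and \cite[Proposition 5.4.4]{KS}, it contains $Rw_*\mL$ for every $N$ and every sign system $\mL$ on $G^N$. The dimension of a complex will mean the total dimension of its cohomology.

At a smooth point $p=(c,\zeta)$ of $\Lambda$ with $\zeta\neq0$, the \emph{microstalk} of $\F\in\Sh_\Lambda$ is
$$\mu_p\F=(\RG_{\{\varphi\geq0\}}\F)_c.$$
Here $\varphi$ is analytic, $\varphi(c)=0$, and the graph of $d\varphi$ meets $\Lambda$ transversally at $p$. Up to a shift, $\mu_p$ is independent of $\varphi$ and locally constant in $p$. Call $p$ \emph{good} if $c\in D_\zeta$ and $c$ is a regular value of $w\colon C_\zeta\to D_\zeta$ for every $N$. By Sard's theorem, good points are dense in the complement of the zero section in $\Lambda$.

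\begin{lemma}\label{microstalk}
At a good point, $\dim\mu_p(Rw_*\mL)$ is the total Betti number of $C_\zeta\cap w^{-1}(c)$ with coefficients in $\mL$ tensored with a sign system. In the orientable case this sign system is trivial.
\end{lemma}

\pf By transversality and Lemma~\ref{critical}, the critical set of $\varphi\circ w$ near $w^{-1}(c)$ is the manifold $C_\zeta\cap w^{-1}(c)$. A vector $\eta$ in the kernel of the Hessian gives a solution $(\eta,\dot\zeta)$ of the linearized equation. Then $(dw(\eta),\dot\zeta)$ is tangent both to $\Lambda$ and to the graph of $d\varphi$, so it is zero. Hence $\eta$ is tangent to the critical set, and $\varphi\circ w$ is Morse--Bott. The formula follows from proper base change and the Morse--Bott lemma. The sign system is the orientation system of the negative normal bundle.

In the orientable case, take $\varphi(c\exp y)=\langle\zeta,y\rangle+\tau|y|^2$ with $\tau$ large. This is invariant under the connected center of $L$, which fixes exactly $C_\zeta$. The negative bundle is then the sum of a complex bundle and a trivial bundle coming from the Hessian of $\varphi|_{D_\zeta}$. \fin

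We use the following facts from \cite[Section 4]{GPS}; see also~\cite{Nadler}. The category $\Sh_\Lambda$ is compactly generated. Stalks and microstalks are corepresented by compact objects. A sheaf in $\Sh_\Lambda$ is locally constant exactly when all its microstalks vanish.

Call a functor on $\Sh_\Lambda$ \emph{finite} if a compact object corepresents it. For example, let $\psi\colon Z\to K$ be a semialgebraic map with $Z$ compact, and let $\mL$ be a sign system on $Z$. Triangulating $Z$ writes $\RG(Z,\psi^*\F\otimes\mL)$ as a finite limit of stalks. So this functor is finite, and
\begin{equation}\label{cells}
\dim\RG(Z,\psi^*\F\otimes\mL)\lesssim\max_c\dim\F_c.
\end{equation}

\begin{lemma}\label{thick}
Let $\Phi$ be a finite functor that vanishes on all locally constant complexes. Then there are good points $p_1,\dots,p_q$, with repetitions allowed, such that
$$\dim\Phi(\F)\leq\sum_j\dim\mu_{p_j}\F\qquad\text{for all }\F\in\Sh_\Lambda.$$
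A bound of the same form holds for $|\dim\F_c-\dim\F_{c'}|$, uniformly in $c,c'\in K$, when $\F$ has finite-dimensional stalks.
\end{lemma}

\pf Let $E$ corepresent $\Phi$, and let $E_p$ corepresent $\mu_p$ for $p$ good. The right orthogonal of the $E_p$ consists of the locally constant complexes. So there is a triangle $E'\to E\to E''$, with $E'$ in the localizing subcategory generated by the $E_p$ and $E''$ locally constant. The map $E\to E''$ is zero by hypothesis, so $E$ is a retract of $E'$. Since $E$ is compact, it is a retract of a finite extension of shifts of the $E_p$ \cite[Lemma 2.2]{Neeman}. This gives the inequality.

For the last claim, join $c$ to $c'$ by a semialgebraic path $\gamma$. Apply the inequality to the cones of the two maps from $\RG([0,1],\gamma^*\F)$ to $\F_c$ and $\F_{c'}$. It is enough to consider one point in each simplex of the fixed triangulation. \fin

We now measure the failure of Poincar\'e duality for $Y$. Let $S$ be the unit sphere in $\fk$, and write $Y_\zeta=C_\zeta\cap Y$. In the non-orientable case the next result holds both over $\Z/2$ and over $\Q$.

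\begin{proposition}\label{duality}
There is a $G$--equivariant complex $\M$ on $S$, constructible with respect to a triangulation independent of $N$, with the following properties.

\textup{(a)} With $\Delta^j=H^{j+\dim K}(S,\M)$, there is a long exact sequence
$$\cdots\to H^j(Y)\to H_{d-j}(Y)\to\Delta^j\to H^{j+1}(Y)\to\cdots.$$

\textup{(b)} The function $f=\langle\zeta,\log(z^{-1}w)\rangle$ is Morse--Bott near $Y_\zeta$. Up to a fixed shift, the costalk of $\M$ at $\zeta$ is $H^{*-\lambda}(Y_\zeta;\mathrm{or})$. Here $\lambda$ is the index of $f$, and $\mathrm{or}$ is the orientation system of its negative bundle.

\textup{(c)} On each component of $Y_\zeta$, we have $\lambda=\frac12N\dim(G/L)+O(1)$.

\textup{(d)} $P(\Delta)\prec R$.
\end{proposition}

\pf Let $\F$ be the direct image under $w$ of the constant sheaf, and use the coordinate $y\mapsto z\exp y$ on a small ball about $z$. There are finitely many conjugacy classes of subgroups $D_\zeta$. So if $y$ is small and $z\exp y\in D_\zeta$, then $y$ lies in the Lie algebra of $D_\zeta$. Thus $\langle y,\zeta\rangle=0$ on the singular support of $\F$, and $\F$ extends from the ball to a conic sheaf on $\fk$.

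Let $\M$ be the restriction to $S$ of the Fourier--Sato transform $\F^\wedge$ \cite[Sections 3.7, 5.5]{KS}. The transform exchanges the two factors of the singular support, so $\M$ is constructible with respect to a fixed triangulation. It also satisfies
$$\RG_{\{0\}}(\F^\wedge)=\F_z[-\dim K],\qquad\RG(\fk,\F^\wedge)=\RG_{\{z\}}(\F).$$
The right-hand sides compute $H^{*-\dim K}(Y)$ and $H^*_Y(G^N)=H_{N\dim G-*}(Y)$. This gives (a).

By base change in the definition of the transform, the costalk of $\F^\wedge$ at $\zeta$ is a fixed shift of
$$(\RG_{\{\langle\zeta,y\rangle\geq0\}}\F)_z.$$
This is the cohomology of $Y$ with coefficients in the local Morse groups of $f$. By Lemma~\ref{critical}, the critical points of $f$ on $Y$ form $Y_\zeta$. Near them, $f$ and $df$ vanish on $C_\zeta$.

Suppose that $\eta$ is in the kernel of the Hessian at a point of $Y_\zeta$. The corresponding variation of the covector is $\dot\zeta=\pm\frac12[dw(\eta),\zeta]$. Conjugation fixes $z$, so Lemma~\ref{critical} gives $dw(\eta)\in\fl$ and hence $\dot\zeta=0$. The conjugation part of $\eta$ therefore vanishes, and $\eta$ is tangent to $C_\zeta$. This proves (b).

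For (c), it suffices to evaluate the index at one point of each component. The normal space is $(\fl^\perp)^N$. In the orientable case, $Y_\zeta$ is empty or is the connected space $Y_g(L,z)$. Every element of $[L,L]$ is a commutator, so we may take $A_j=B_j=1$ for $j>1$. On these handles the Hessian is $\sum\langle\zeta,[\alpha_j,\beta_j]\rangle$, which is non-degenerate of signature zero on $(\fl^\perp)^{N-2}$.

In the non-orientable case, (\ref{Yzeta}) shows that each component contains a point with $a_i=\sigma$ for $i<h$. Put $a_i=e^{\eta_i}\sigma$, and let $\eta_i^\pm$ be the components of $\eta_i$ in the $(\pm1)$--eigenspaces of $\Ad\,\sigma$. Since $\Ad(\sigma)\zeta=-\zeta$, the quadratic part of $f$ is $-\sum\langle\zeta,[\eta_i^+,\eta_i^-]\rangle$. This is non-degenerate of signature zero on $(\fl^\perp)^{N-1}$, and (c) follows.

Finally, $H^*(S,\M)$ is bounded by a fixed finite sum of shifted costalks. In the orientable case $\mathrm{or}$ is trivial, because the connected center of $L$ gives the negative bundle a complex structure. In the non-orientable case we bound the twisted Betti numbers by the mod $2$ Betti numbers. Now (d) follows from (b), (c), (\ref{Yzeta}) and Proposition~\ref{morse}. \fin

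\section{Betti numbers of the space of central Yang--Mills connections}\label{or}

We first estimate the coefficients of the series (\ref{QR}). The following lemma covers both cases. We assume from now on that $G$ is non-abelian, so that $\nu\geq1$.

\begin{lemma}\label{count}
There is a constant $\kappa>0$ with the following properties. Let $\sum\theta_it^i\prec R$ have non-negative coefficients. For $i\leq m$, put $u=(m-i)/\sqrt N$.

\textup{(a)} The sum of the coefficients of $Q$ in degrees at most $m+O(1)$ is $\lesssim2^{rN}N^{\nu/2}$.

\textup{(b)} Suppose $\sum\beta_it^i=P_G^{N-1}\sum E_jt^j$, where $E_j\geq0$ for all $j$ and $E_j\gtrsim j^{\nu-1}$ for $j\geq2$. Then $\theta_i\lesssim e^{-\kappa u^2}\beta_i$. Also $\beta_i\gtrsim2^{rN}N^{(\nu-1)/2}$ when $u$ lies in a fixed bounded interval.

\textup{(c)} Suppose $G=U(n)$ and $\sum\beta_it^i=P_G^{N-1}$. Then $\theta_i\lesssim N^{\nu/2}e^{-\kappa u^2}\beta_i$.
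\end{lemma}

\pf Put $\phi_L(x)=\prod_j2\cosh\big((2m_j+1)x/2\big)$, so that $Q_L(e^{-x})=e^{-xm}\phi_L(x)^N$. Evaluating at $x=N^{-1/2}$ proves (a).

The number of exponents that are at least $k\geq1$ is the number of positive roots of height $k$ \cite{Kostant}. So the ordered exponents of a proper Levi subgroup $L$ are at most those of $G$, and one is strictly smaller. Hence, for $x$ in any fixed bounded interval,
\begin{equation}\label{gap}
\phi_L(x)\leq e^{-\kappa_0x^2}\phi_G(x)\qquad\text{for some }\kappa_0>0.
\end{equation}

Since $\theta_i=0$ for $i<N/2$, we may assume $N/2\leq i\leq m$. Let $D=\dim G$. Let $Z_x$ be the sum of $N-1$ independent random variables, each with generating function $P_G(te^{-x})/P_G(e^{-x})$. Its variance is at most $ND^2/4$, and its mean decreases from $m-D/2$ to $0$ as $x$ increases from $0$.

Choose $x>0$ so that the mean is $i-2D\sqrt N$. This is at least $N/4$, so $x$ is bounded. On a bounded interval the derivative of the mean is $\asymp-N$. Therefore $v=x\sqrt N$ satisfies $v\asymp1+u$. Put $W=e^{x(i-m)}\phi_G(x)^N$.

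The coefficients of $Q_L/(1-t)^\nu$ are non-decreasing. So the coefficient of $t^i$ is at most $e^{xi}Q_L(e^{-x})(1-e^{-x})^{1-\nu}$. Bounded shifts of $i$ change this bound by a bounded factor. With (\ref{gap}) we obtain
\begin{equation}\label{upper}
\theta_i\lesssim N^{(\nu-1)/2}e^{-\kappa_0v^2}W.
\end{equation}
On the other hand, the coefficient of $t^j$ in $P_G^{N-1}$ is
\begin{equation}\label{tilt}
\asymp\mathrm{Prob}(Z_x=j)\,e^{-x(i-j)}W.
\end{equation}

By Chebyshev's inequality, $D\sqrt N\leq i-Z_x\leq3D\sqrt N$ with probability at least $3/4$. In case (b) this gives $\beta_i\gtrsim N^{(\nu-1)/2}e^{-3Dv}W$. Comparison with (\ref{upper}) proves the first claim of (b). The second holds because $W\gtrsim2^{rN}$ for bounded $u$.

In case (c), the factor $1+t$ of $P_G$ splits off from $Z_x$ an independent binomial variable, whose success probability is bounded away from $0$ and $1$. This variable takes each value within $3D\sqrt N$ of its mean with probability $\gtrsim N^{-1/2}$. Applying Chebyshev's inequality to the other summand gives $\mathrm{Prob}(Z_x=i)\gtrsim N^{-1/2}$. Now compare (\ref{upper}) and (\ref{tilt}). \fin

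Every degree has the form $i$ or $d-i$ with $i\leq m$, and $b_{d-i}(Y)\leq b_i(Y)+\dim\Delta^i$. So Propositions~\ref{morse} and~\ref{duality} and Lemma~\ref{count}(a) give, in both cases,
\begin{equation}\label{crude}
b(Y)\lesssim2^{rN}N^{\nu/2}.
\end{equation}

\begin{theorem}\label{or-each}
Let $Y=Y_g(G,z)$, and let $\beta_i=b_i(B\G_0)$ be the coefficients of the series~\textup{(\ref{BG})}. There are constants $C,\kappa>0$ such that, for all large $g$ and all $i\leq m=g\dim G$, each of the following is at most $Ce^{-\kappa(m-i)^2/g}\beta_i$\textup{:}
\begin{itemize}
\item the dimensions of the kernel and cokernel of $H^i(B\G_0)\to H^i(Y)$\textup{;}
\item the differences $|b_i(Y)-\beta_i|$ and $|b_{d-i}(Y)-\beta_i|$.
\end{itemize}
\end{theorem}

\pf The group $G$ has exactly $s$ positive exponents, and one of them is $1$. So $\prod_{m_j>0}(1-t^{2m_j})^{-1}$ has coefficients $\gtrsim j^{s-1}$ in even degrees $j\geq2$. Also $P_G$ has the factor $1+t^3$. Hence (\ref{BG}) has the form required in Lemma~\ref{count}(b). Apply that lemma to $P(\hY,Y)$ and $P(\Delta)$ and their shifts by one degree, using Propositions~\ref{morse} and~\ref{duality}. \fin

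\begin{theorem}\label{or-total}
Let $G$ have rank $r$ and semisimple rank $s$. Then
$$b\big(\Hom(\pi_1M^g,G)\big)\asymp4^{rg}g^{s/2}.$$
Moreover, uniformly in $c\in[G,G]$,
$$b\big(w^{-1}(c)\big)=b\big(\Hom(\pi_1M^g,G)\big)\big(1+O(g^{-1/2})\big).$$
\end{theorem}

\pf The upper bound is (\ref{crude}). By Theorem~\ref{or-each}, there is a constant $U$ such that $b_i(Y)\geq\beta_i/2$ whenever $U\leq u\leq U+1$. There are $\asymp\sqrt g$ such degrees, and in each of them $\beta_i\gtrsim4^{rg}g^{(s-1)/2}$ by Lemma~\ref{count}(b). This gives the lower bound.

We prove the last statement by induction on $s$. For a torus there is a single fiber, with total Betti number $4^{rg}$. By Lemma~\ref{microstalk}, the microstalks of the direct image of the constant sheaf are cohomology groups of fibers of relator maps of proper Levi subgroups. By induction they have dimension $\lesssim4^{rg}g^{(s-1)/2}$. Now apply Lemma~\ref{thick}. \fin

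\section{Non-orientable surfaces}\label{non}

We now take $G=U(n)$ with $n\geq2$. Thus $\nu=\lfloor n/2\rfloor$, $m=hn^2/2$ and $d=(h-1)n^2$.

\begin{theorem}\label{non-each}
Let $\beta_i=2\,b_i(U(n)^{h-1})$. There are constants $C,\kappa>0$ such that, for all large $h$ and all $i\leq m$, the rational Betti numbers of $X_h(n)$ in degrees $i$ and $d-i$ each differ from $\beta_i$ by at most
$$Ch^{\nu/2}e^{-\kappa(m-i)^2/h}\beta_i.$$
\end{theorem}

\pf By Lemma~\ref{square}, $\beta_i=b_i(\hY;\Q)$. The rational Betti numbers of $(\hY,Y)$ are at most the mod $2$ ones. Apply Lemma~\ref{count}(c) with Propositions~\ref{morse} and~\ref{duality}. \fin

The bound (\ref{crude}) will turn out to be sharp modulo $2$. Rationally it can be improved by a factor $\sqrt h$.

\begin{proposition}\label{non-upper}
\textup{(a)} Uniformly in $c\in U(n)$,
$$b(w^{-1}(c);\Z/2)=b(X_h(n);\Z/2)+O\big(2^{nh}h^{(\nu-1)/2}\big).$$

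\textup{(b)} For every rational sign system $\mL$ on a component of $X_h(n)$, the cohomology of that component with coefficients in $\mL$ has dimension $\lesssim2^{nh}h^{(\nu-1)/2}$.
\end{proposition}

\pf We show by induction on $n$ that, at each fixed good point $(c,\zeta)$,
\begin{equation}\label{small}
b\big(C_\zeta\cap w^{-1}(c);\Z/2\big)\lesssim2^{nh}h^{(\nu-1)/2}.
\end{equation}
Together with Lemmas~\ref{microstalk} and~\ref{thick}, this gives (a).

Decompose the fiber as in Lemma~\ref{swap}. The $U(n_0)$ factor contributes $\lesssim2^{n_0h}h^{\lfloor n_0/2\rfloor/2}$. This follows from (\ref{crude}) and part (a) for $n_0$, or directly when $n_0\leq1$. Projecting the $j$-th factor to the coordinate $e$, we see from (\ref{cells}) and Theorem~\ref{or-total} that it contributes $\lesssim4^{p_jh}h^{(p_j-1)/2}$. Since $\lfloor n_0/2\rfloor+\sum(p_j-1)=\nu-l\leq\nu-1$, we obtain (\ref{small}).

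For (b), recall that $Y$ and $\hY$ have the same $H^1(-;\Z/2)$. The fundamental group of a component of $\hY$ is the direct summand $\{\sum k_i=0\}$ of $\pi_1(K^h)=\Z^h$. So $\mL$ extends to $K^h$, where it has the form $\mL'\boxtimes\mL''$ on $K^{h-1}\times K$. Let $\F$ be the direct image of $\mL'$ under the relator map with $h-1$ generators, and let $\psi(a)=a^{-2}$. Projection to the last coordinate gives
$$\RG(X_h(n),\mL)=\RG(K,\psi^*\F\otimes\mL'').$$

The map $\psi$ lifts to the double cover $\pi\colon\widetilde K\to K$ on which the determinant has a square root. The lift $\widetilde\psi$ is an isomorphism on $\pi_1$, so $\mL''=\widetilde\psi^*\widetilde\mL$ for a sign system $\widetilde\mL$. Its homotopy fiber is a component of $F$, which is rationally acyclic. Hence the finite functor
$$\Phi(\mathcal E)=\mathrm{cone}\Big(\RG(\widetilde K,\pi^*\mathcal E\otimes\widetilde\mL)\longrightarrow\RG(K,\psi^*\mathcal E\otimes\mL'')\Big)$$
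vanishes on locally constant complexes of $\Q$--vector spaces.

By Lemmas~\ref{microstalk} and~\ref{thick} and (\ref{small}), we have $\dim\Phi(\F)\lesssim2^{nh}h^{(\nu-1)/2}$. The source of the map defining $\Phi(\F)$ is the cohomology of a double cover of $K^{h-1}$ with values in a sign system. It has dimension at most $2\cdot2^{n(h-1)}$. This proves (b). \fin

For the rational lower bound we need one orientation system to be trivial. The following is an analogue of the theorem of Ho, Liu and Ramras~\cite{HLR} on normal bundles of Yang--Mills strata.

\begin{lemma}\label{orient}
Suppose that $\zeta$ has $l=1$ and $p_1=\nu$. Then the system $\mathrm{or}$ on $Y_\zeta$ is trivial.
\end{lemma}

\pf Let $Y_0\subset Y_\zeta$ be the locus on which all the matrices $\alpha_i,\beta_i$ from the proof of Lemma~\ref{swap} lie in $U(1)\subset U(\nu)$. Taking determinants gives a retraction $Y_\zeta\to Y_0$. By (\ref{Yzeta}) and Proposition~\ref{morse}, it induces an isomorphism on $H^1(-;\Z/2)$. So it suffices to work on $Y_0$.

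There each $a_i$ preserves the decomposition $\C^2\oplus\C^{2\nu-2}\oplus\C^{n-2\nu}$, and acts as $\sigma$ on the middle summand. The scalars on the three summands form a torus that fixes $Y_0$ pointwise and preserves $f$. The non-zero weights of this torus contribute complex bundles to the negative bundle. The zero weight contributes the negative bundles for the three summands separately. The second is trivial and the third is zero, so we may assume $n=2$.

Now $a_i$ is antidiagonal with entries $\alpha_i,\beta_i$, and $\Ad(a_i)$ acts on the plane $\fl^\perp$ as a reflection. Let $\ell_i$ be its $(-1)$--eigenline. For $\eta_i\in\ell_i$ we have $(e^{\eta_i}a_i)^2=a_i^2$. So $\bigoplus\ell_i$ is isotropic for the Hessian, and it has half the rank of the normal bundle. It is therefore isomorphic to the negative bundle.

The line $\ell_i$ turns through a half circle when $\alpha_i/\beta_i$ winds once. So $w_1(\ell_i)$ is the mod $2$ class of the map $\alpha_i\beta_i\colon Y_\zeta\to U(1)$. Since $\prod\alpha_i\beta_i=1$ on $Y_\zeta$, these classes sum to zero. \fin

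\begin{theorem}\label{non-total}
For every $n\geq2$, as $h\to\infty$,
\begin{align*}
b\big(\Hom(\pi_1\Sigma_h,U(n));\Q\big)&\asymp2^{nh}h^{(\lfloor n/2\rfloor-1)/2},\\
b\big(\Hom(\pi_1\Sigma_h,U(n));\Z/2\big)&\asymp2^{nh}h^{\lfloor n/2\rfloor/2}.
\end{align*}
\end{theorem}

\pf The upper bounds are Proposition~\ref{non-upper}(b) and (\ref{crude}).

For the rational lower bound, Proposition~\ref{duality}(a) gives
$$2\,b(X_h(n);\Q)\geq\dim\RG(S,\M).$$
The elements $\zeta\in S$ with $l=1$ and $p_1=\nu$ form a single orbit $O\cong G/L$. We show that this orbit makes the dominant contribution.

Let $\zeta\notin O$, with $Y_\zeta$ non-empty. We bound its costalk using (\ref{Yzeta}). The orientable factors are bounded modulo $2$ by Theorem~\ref{or-total}. If $n_0\geq2$, we apply Proposition~\ref{non-upper}(b) to $X_h(n_0)$, and the total power of $\sqrt h$ is $\nu-l-1\leq\nu-2$. If $n_0\leq1$, then $l\geq2$, and the power is $\nu-l\leq\nu-2$. Since $\M$ is constructible with respect to a fixed triangulation,
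\begin{equation}\label{off}
\dim\RG(S\setminus O,\M)\lesssim2^{nh}h^{(\nu-2)/2}.
\end{equation}

Now let $\zeta\in O$, and let $V$ be the costalk at $\zeta$. By Lemma~\ref{orient}, (\ref{Yzeta}) and Theorem~\ref{or-total},
$$\dim V=2^\nu\,b\big(Y_{h-1}(U(\nu),1)\big)\,b\big(X_h(n-2\nu)\big)\asymp2^{nh}h^{(\nu-1)/2}.$$
Let $\iota\colon O\to S$ be the inclusion. By equivariance, $\iota^!\M$ becomes constant when pulled back along $G\to G/L$, with stalk a shift of $V$. The projection formula for this $L$--bundle gives
$$b(G)\dim V\leq b(L)\dim\RG(O,\iota^!\M),$$
and $b(G)=b(L)=2^n$. The triangle $\RG(O,\iota^!\M)\to\RG(S,\M)\to\RG(S\setminus O,\M)$ and (\ref{off}) now yield the rational lower bound.

For the lower bound modulo $2$, let a circle with centralizer $U(2)^\nu\times U(1)^{n-2\nu}$ act by conjugation. Its fixed set is $X_h(2)^\nu\times X_h(1)^{n-2\nu}$, and this is also the fixed set of a cyclic $2$--subgroup. By the Smith inequality, it suffices to show that $b(X_h(2);\Z/2)\gtrsim4^h\sqrt h$.

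Suppose first that $h=2g+1$. After a change of free basis, the relator is $\prod[A_j,B_j]\,a^2$. Let $E$ be the homotopy fiber of $\prod[A_j,B_j]\colon U(2)^{2g}\to SU(2)$, a principal $\Omega SU(2)$--bundle over $U(2)^{2g}$. Pointwise multiplication of paths identifies $\hY$ with $E\times_{\Omega SU(2)}F$.

By (\ref{BG}), the Serre spectral sequence of $E\to U(2)^{2g}$ collapses. So $H_*(E)$ is a free $H_*(\Omega SU(2))$--module. The bar spectral sequence and Lemma~\ref{square} then give
$$P(\hY;\Z/2)=P_{U(2)}^{h-1}\cdot\frac{2(1+t^3)}{1-t^2}.$$
This has the form required in Lemma~\ref{count}(b), with $\nu=1$. The lower bound follows from Proposition~\ref{morse}, exactly as in the proof of Theorem~\ref{or-total}.

Finally, suppose that $h$ is even. Project $X_{h+1}(2)$ to its last coordinate, and apply (\ref{cells}) and Proposition~\ref{non-upper}(a). This gives
$$b(X_{h+1}(2);\Z/2)\lesssim b(X_h(2);\Z/2)+4^h,$$
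so the even case follows from the odd case. \fin

The two estimates differ by a factor $\sqrt h$, and the universal coefficient theorem gives the following consequence.

\begin{corollary}
For every $n\geq2$, the minimal number of generators of the $2$--primary torsion subgroup of $H_*(\Hom(\pi_1\Sigma_h,U(n));\Z)$ is $\asymp2^{nh}h^{\lfloor n/2\rfloor/2}$. It exceeds the rank of the integral homology by a factor of order $\sqrt h$.
\end{corollary}

\end{document}
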